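# A short proof that graphs with no induced biclique have small clique covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen, Scott, Seymour and Thomassé proved four upper bounds on the number of cliques needed to cover the edges of a graph with no induced $K_{s,t}$. We give a short, self-contained proof of all four that does not use the Ajtai–Komlós–Szemerédi theorem. The proof also gives stronger bounds. In particular, for $n$-vertex graphs with no induced $K_{t,t}$ it improves $O(n^{2-1/(2t)})$ to $O(n^{2-1/t})$, matching the Kővári–Sós–Turán bound.

## 1. Introduction

Let $\operatorname{cc}(G)$ be the least number of cliques that cover all edges of a graph $G$. A graph is *$H$-free* if it has no induced copy of $H$. Logarithms are natural, and implied constants depend only on $s$ and $t$. The main theorem of [8] is the following.

**Theorem A (Nguyen, Scott, Seymour and Thomassé).** *Let $G$ be a $K_{s,t}$-free graph with $n\ge2$ vertices.*

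1. *If $s\ge3$, $t\ge2$ and $n$ is sufficiently large, then $\operatorname{cc}(G)\le\frac32 n^{2-1/(s+t)}$.*
2. *If $s\ge3$ and $t=1$, then $\operatorname{cc}(G)=O\big(n\,(n/\log n)^{(s-2)/(s-1)}\big)$. In particular, this holds if $G$ has no stable set of size $s$.*
3. *If $s=t=2$, then $\operatorname{cc}(G)=O(n^{3/2})$.*
4. *If $s=3$ and $t=2$, then $\operatorname{cc}(G)=O\big(n^{3/2}(\log n)^{1/2}\big)$.*

To my knowledge, the proof in [8] is the only known one, and these are the best known bounds apart from the case $s=3$ of part 2. In that case a linear bound follows from results of Javadi and Hajebi [5] and Charbit et al. [3].

We prove the following stronger statement.

**Theorem 1.** *Let $G$ be a $K_{s,t}$-free graph with $n\ge2$ vertices.*

*(a) If $s\ge t\ge2$, then*
$$
\operatorname{cc}(G)=
\begin{cases}
O\big(n^{2-1/t}\big) & \text{if } s=t,\\[2pt]
O\big(n^{2-1/t}(\log n)^{1/t}\big) & \text{if } s=t+1,\\[2pt]
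O\big(n^{2-1/(s-1)}\big) & \text{if } s\ge t+2.
\end{cases}
$$

*(b) If $s\ge3$ and $t=1$, then $\operatorname{cc}(G)=O\big(n^{2-2/(2s-3)}\log n\big)$.*

**Theorem 1 implies Theorem A.** Each bound in (a) is $o(n^{2-1/(s+t)})$, which gives part 1 after exchanging $s$ and $t$ if necessary. Parts 3 and 4 are special cases of (a). Part 2 follows from (b), because $\frac{2}{2s-3}>\frac1{s-1}$.

**What is simpler.** The proof in [8] consists of three separate arguments:

- Part 1 uses a two-stage removal of edges, an Erdős–Hajnal-type lemma, and a count of stars by convexity.
- Part 2 uses an induction that halves the vertex set while tracking logarithmic factors.
- Parts 3 and 4 use a case analysis at a vertex of minimum degree, followed by dyadic summation.

All three invoke the Ajtai–Komlós–Szemerédi bound on Ramsey numbers.

Here parts 1, 3 and 4 follow together from one new observation: *if a maximum stable set is ordered greedily, then the neighbourhood of its last vertex is a union of few cliques.* Part 2 follows by repeatedly deleting an arbitrary closed neighbourhood. The whole proof is in Sections 2–4 and relies on no outside result.

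**Credit.** Two ideas come from [8]: deleting a vertex whose neighbourhood is a union of few cliques, and grouping vertices by their neighbours in a maximum stable set so that each group has small stability number. For $K_{2,2}$, the second idea goes back, in complementary form, to Wagon [9]. Lemma 2(a) is a standard colouring argument (compare Wigderson [10]), and the random cliques in Lemma 2(b) are due to Alon [1]. The exponent $4/3$ that Lemma 2(b) gives for graphs with no stable triple was obtained earlier by Javadi, Maleki and Omoomi [6].

**Notation.** $N(v)$ is the set of neighbours of $v$, and $N[v]=N(v)\cup\{v\}$. For $X\subseteq V(G)$, let $\alpha(X)$ be the size of a largest stable subset of $X$, and let $\theta(X)$ be the least number of cliques with union $X$. If $X\subseteq N(v)$, then adding $v$ to these cliques covers all edges between $v$ and $X$ with $\theta(X)$ cliques.

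## 2. Sets with no large stable subset

We use a weak form of the Erdős–Szekeres bound [4]: for integers $r\ge0$ and $q\ge1$, a graph with no stable set of size $r+1$ and no clique of size $q$ has fewer than $q^r$ vertices. This follows by induction on $r$, since every vertex is equal or nonadjacent to one of the at most $q-1$ vertices of a maximal clique.

**Lemma 2.** *Let $s\ge2$, and let $X$ be a set of $m$ vertices with $\alpha(X)<s$. Let $w>0$ be real, and put $D=(2w)^{s-2}$. Then*

*(a) $\theta(X)\le m/w+D$;*

*(b) $\operatorname{cc}(G[X])\le m^2/w+\lceil 64D^2\log m\rceil$, provided $m\ge1$.*

**Proof.** If $w\le1$, use single vertices in (a) and single edges in (b). Otherwise let $q=\lceil w\rceil\le2w$. Remove disjoint cliques of size $q$ from $X$ for as long as possible, and let $Y$ be what remains. At most $m/w$ cliques are removed. The non-neighbours in $Y$ of a vertex of $Y$ contain no stable set of size $s-1$ and no clique of size $q$. Hence there are at most $q^{s-2}-1\le D-1$ of them.

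(a) Greedily colouring the complement of $G[Y]$ partitions $Y$ into at most $D$ cliques.

(b) For each removed clique $K$, the $m$ cliques $\{x\}\cup(N(x)\cap K)$, $x\in X$, cover all edges of $G[X]$ that meet $K$. It remains to cover $G[Y]$.

Select each vertex of $Y$ independently with probability $p=1/(4D)$. The selected vertices with no selected non-neighbour form a clique. It covers a given edge of $G[Y]$ with probability at least $p^2(1-2Dp)=1/(32D^2)$. After $\lceil64D^2\log m\rceil$ independent trials, each edge is uncovered with probability at most $m^{-2}$. So some outcome covers every edge. ∎

## 3. Proof of Theorem 1(a)

**Lemma 3.** *Let $s\ge t\ge2$, and let $k\ge1$ be real. Every nonempty $K_{s,t}$-free graph with at most $n$ vertices has a vertex $v$ with*
$$
\theta(N(v))\le\frac{(t-1)n}{k}+(2k)^{s-2}\sum_{1\le j\le k}j^{\,t-s}.
$$

**Proof.** Take a maximum stable set $S$, and order it as $v_1,\dots,v_a$ by the following rule. Having chosen $v_1,\dots,v_{j-1}$, let $U_j$ be the set of vertices of the graph with fewer than $t-1$ neighbours among them. Let $v_j$ be a remaining vertex of $S$ with the most neighbours in $U_j$. We show that the last vertex $v=v_a$ works.

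Label each $x\in N(v)$ by the set of its first $t-1$ neighbours in $S$, or by the set of all its neighbours in $S$ if it has fewer. Labels are nonempty, since $x$ is adjacent to $v$. For each label $T$, let $X_T$ be the set of vertices with that label, and let $h(T)$ be the largest index of a vertex in $T$. The sets $X_T$ partition $N(v)$. We need three facts.

**(i) At most $j^{t-2}$ labels have $h(T)=j$.** Such a label is determined by listing its other indices and padding the list with copies of $j$ to length $t-2$.

**(ii) $\alpha(X_T)<s$ for every label $T$.** If $v\notin T$, then $T\cup\{v\}$ is a stable set of size $t$ that is complete to $X_T$, so the claim follows from $K_{s,t}$-freeness. If $v\in T$, then, because $v$ is last, no vertex of $X_T$ has a neighbour in $S\setminus T$. So $I\cup(S\setminus T)$ is stable for every stable $I\subseteq X_T$. As $S$ is maximum, $|I|\le|T|<s$.

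**(iii) $\sum_T h(T)|X_T|\le(t-1)n$.** Indeed,
$$
\sum_T h(T)|X_T|\;\le\;\sum_{j=1}^a|N(v)\cap U_j|\;\le\;\sum_{j=1}^a|N(v_j)\cap U_j|\;\le\;(t-1)n.
$$
The first inequality holds because $X_T\subseteq U_j$ for all $j\le h(T)$. The second holds because $v$ was available when $v_j$ was chosen. The third holds because $x\in N(v_j)\cap U_j$ only if $v_j$ is one of the first $t-1$ neighbours of $x$ in $S$.

Now consider a label $T$, and write $j=h(T)$. If $j>k$, then $\theta(X_T)\le|X_T|\le j|X_T|/k$. If $j\le k$, then (ii) and Lemma 2(a) with $w=k/j$ give
$$
\theta(X_T)\le \frac{j|X_T|}{k}+\Big(\frac{2k}{j}\Big)^{s-2}.
$$
Summing over all labels and using (iii) and (i), we obtain
$$
\theta(N(v))\le\frac{(t-1)n}{k}+\sum_{1\le j\le k}j^{\,t-2}\Big(\frac{2k}{j}\Big)^{s-2},
$$
as required. ∎

To prove Theorem 1(a), cover the edges at the vertex given by Lemma 3, delete that vertex, and repeat. This gives
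$$
\operatorname{cc}(G)\le\frac{(t-1)n^2}{k}+n(2k)^{s-2}\sum_{1\le j\le k}j^{\,t-s}.
$$

- If $s=t$, the sum is at most $k$. Take $k=n^{1/t}$.
- If $s=t+1$, the sum is at most $1+\log k$. Take $k=(n/\log n)^{1/t}$.
- If $s\ge t+2$, the sum is less than $2$. Take $k=n^{1/(s-1)}$.

In each case $\operatorname{cc}(G)=O(n^2/k)$, which is the stated bound. ∎

## 4. Proof of Theorem 1(b)

Let $\gamma=2/(2s-3)<1$. Choose any vertex $v$, and put $A=N[v]$ and $m=|A|$.

Since $G$ is $K_{s,1}$-free, $\alpha(A)<s$. Apply Lemma 2(b) with $w=m^\gamma$. As $\gamma(2s-4)=2-\gamma$, the edges inside $A$ are covered by $O(m^{2-\gamma}\log n)$ cliques.

For each $x\in N(v)$ we have $\alpha(N(x)\setminus A)<s-1$. Otherwise a stable set of size $s-1$ there, together with $v$, would be the leaves of an induced $K_{s,1}$ with centre $x$. Apply Lemma 2(a) with $s-1$ in place of $s$ and with $w=n^\gamma$. As $\gamma(s-3)\le1-\gamma$, the edges from $x$ to $V(G)\setminus A$ are covered by
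$$
\theta(N(x)\setminus A)\le n^{1-\gamma}+(2n^\gamma)^{s-3}=O(n^{1-\gamma})
$$
cliques.

Thus $O(m\,n^{1-\gamma}\log n)$ cliques cover all edges meeting $A$. Delete $A$ and repeat in the remaining graph, keeping $n$ fixed. The sizes of the deleted sets sum to $n$, so $\operatorname{cc}(G)=O(n^{2-\gamma}\log n)$. ∎

This completes the proof of Theorem 1, and hence of Theorem A.

## 5. Supplement: sharpness

This section is not needed for Theorem A.

A bipartite graph with no $K_{t,t}$ subgraph is $K_{t,t}$-free, and it needs one clique for each edge. So any improvement in the order of the bound $O(n^{2-1/t})$ would improve the Kővári–Sós–Turán theorem [7]. By the constructions in [7] and [2], the bound is best possible for $t=2$ and $t=3$.

For $K_{2,3}$, another short application of Lemma 2(a) removes the logarithm from part 4 of Theorem A. The order of the resulting bound is best possible, since $K_{2,2}$-free graphs are $K_{2,3}$-free.

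**Proposition 4.** *The vertices and edges of every $K_{2,3}$-free graph $G$ with $n$ vertices can be covered by at most $12n^{3/2}$ cliques.*

**Proof.** We use induction on $n$; the case $n\le1$ is trivial. Let $v$ have maximum degree, and put $A=N[v]$ and $B=V(G)\setminus A$. If $B$ is empty, add $v$ to every clique in a cover of $G-v$.

Otherwise let $a=|A|$, $b=|B|$ and $\mu=\min(a,b)$. All degrees are less than $a$, so there are at most $a\mu$ edges between $A$ and $B$. Each $y\in B$ is nonadjacent to $v$, so the set $N(y)\cap A=N(y)\cap N(v)$ has no stable triple. By Lemma 2(a) with $w=\mu\sqrt n/b$, the edges between $A$ and $B$ are covered by
$$
\sum_{y\in B}\theta(N(y)\cap A)\le\frac{a\mu}{w}+2bw=\frac{ab}{\sqrt n}+2\mu\sqrt n\le3\mu\sqrt n
$$
cliques. By induction, $G[A]$ and $G[B]$ together need at most
$$
12\big(a^{3/2}+b^{3/2}\big)\le12\Big(\mu\sqrt{n/2}+(n-\mu)\sqrt n\Big)\le12n^{3/2}-3\mu\sqrt n
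$$
cliques. Adding the two bounds completes the proof. ∎
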